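\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title[The complexity of the flip algorithm]{The complexity of the flip algorithm\\ on decorated hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

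\begin{abstract}
The flip algorithm turns a geodesic triangulation of a surface into a weighted Delaunay triangulation by replacing one edge at a time. In this article we show that on every properly decorated hyperbolic surface of finite type the number of flips is at most linear in the length of the longest initial edge, whatever the order of the flips. This rate is optimal. For closed surfaces of genus $g$ the best previous bound had degree $6g-4$. On piecewise flat surfaces we obtain a linear bound too, as well as a bound which is polynomial in the number of edges and the aspect ratio. Finally, we show that the latter has no hyperbolic counterpart: there are closed hyperbolic surfaces with systole bounded below, triangulated by $O(k^3)$ edges of length $O(k^3)$, on which the algorithm can perform $2^k$ flips.
\end{abstract}

\maketitle

\section{Introduction}

The simplest way to find the Delaunay triangulation of $n$ points in the Euclidean plane is due to \textsc{C.~Lawson} \cite{Lawson}. One starts with any triangulation and flips edges which violate the empty-disc condition until none is left. The cost of this \emph{flip algorithm} is well understood. An edge which has been removed never returns, so there are at most $\binom n2$ flips, and quadratically many can be necessary \cite{Edelsbrunner,HNU}.

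The same procedure works on surfaces. \textsc{J.~Weeks} used it to compute the Epstein--Penner tessellation of a hyperbolic cusp surface \cite{EP,Weeks}. On surfaces with a singular Euclidean structure (\emph{PL-surfaces}) it yields the intrinsic Delaunay triangulation \cite{ILTC,BS}. \textsc{C.~Lutz} proved that it finds the canonical tessellation of any properly decorated hyperbolic surface with cone-points, cusps and flares \cite{Lutz}. The algorithm is a basic step in the computation of discrete conformal maps \cite{GSC} and of Dirichlet domains \cite{DKPT}.

On a surface, however, two vertices can be joined by infinitely many edges, and the planar count breaks down. The problem of analysing the algorithm is raised in \cite[\S1.3]{Lutz}. For $n$ points on a closed hyperbolic surface of genus $g$, \textsc{V.~Despr\'e}, \textsc{J.-M.~Schlenker} and \textsc{M.~Teillaud} proved the bound $O(n^2\Delta^{6g-4})$ by counting simple geodesic arcs \cite{DST}. Here $\Delta$ is the diameter of a fundamental domain made of initial triangles, so it is at least the length of the longest edge. This count was recently made explicit, with the same exponent \cite{DDLPT}. Experiments in genus two indicate that it is much too large and point to linear growth \cite{DDKT}. A linear bound was proved for flat tori by \textsc{L.~Dubois} \cite{Dubois1}. For general PL-surfaces the lack of a bound has motivated other algorithms \cite{KPD,LFXH,Dubois2}.

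\subsection{Statements of the article}
Let $N$ be the number of edges of the initial triangulation and $L$ a bound for their lengths. All our upper bounds hold for every order of the flips.

Our main result is Theorem \ref{thm:main}. On every properly decorated hyperbolic surface of finite type the flip algorithm stops after
\[
   O(L+1)
\]
flips. The dependence on the surface is explicit, and linear growth does occur (Example \ref{ex:twist}). For unweighted points on a closed surface, Theorem \ref{thm:closed} sharpens the bound to $(N/\sigma)^{O(g)}(L+1)$, where $\sigma$ is the minimum of $1$ and an eighth of the systole. So the exponent $6g-4$ drops to $1$, whilst the bound stays polynomial in the number of points.

Theorem \ref{thm:flat} treats PL-surfaces. It gives the bound $N^3r^2/4$ for triangulations of aspect ratio $r$. To our knowledge this is the first bound for the intrinsic flip algorithm which is polynomial in $N$ and $r$. The theorem also extends the linear growth in $L$ from flat tori to all closed PL-surfaces.

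Theorem \ref{thm:lower} shows that hyperbolic surfaces behave differently. Even if the systole and the distances between vertices are bounded below by an absolute constant, the algorithm can take $2^k$ steps with $N,L=O(k^3)$. Thus no bound can be polynomial in $N$, $L$ and the genus together.

The upper bounds come from following a system of edges which cuts the surface into discs, and changing it only when one of its members is flipped. Each change shortens an edge, as in the Nielsen reduction of a basis of a free group \cite{LS}. In the flat case the gain has a definite size. In the hyperbolic case it can be exponentially small, and the main work is to show that only boundedly many consecutive gains are small. The lower bound exploits these small gains. It is modelled on the exponential examples for the simplex method \cite{KM} and for shortest path algorithms \cite{Johnson}.

\subsection{Outline of the article}
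Section \ref{sec:local} recalls decorated triangles and their tilts, and extracts the local facts we need. The upper bounds are proved in section \ref{sec:upper}. We begin with PL-surfaces, where the method is easiest to see. The last section \ref{sec:lower} contains the exponential examples.

\subsection{Open questions}
For a fixed closed surface and fixed $L$, the bound of \cite{DST} is better in $n$ than ours. We expect that $O(n^2(L+1))$ holds, as it does on flat tori, but we do not prove it.

Theorem \ref{thm:lower} concerns one particular order of the flips. We do not know whether some simple rule for choosing the next edge always gives a polynomial bound.

\section{The local geometry}\label{sec:local}

\subsection{Midpoints and heights}
We use the setting of \cite{Lutz}. Let $\Sigma$ be a connected orientable hyperbolic surface of finite type. Its vertex set $V$ consists of cone-points (the angle $2\pi$ is allowed), cusps and flares. The \emph{centre} of a vertex $v$ is the cone-point, a fixed auxiliary horocycle or the closed geodesic of the flare. Accordingly, we put $\tau_v=\cosh$, $\frac12\exp$ or $\sinh$. Distances to centres are oriented. A \emph{decoration} is given by weights $\omega\in\R_{>0}^V$. It is \emph{proper} if
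\[
   \omega_w<\tau_w(\dist(v,w))\,\omega_v
\]
for every cone-point $v$ and every $w\in V$, where $\dist(v,w)$ is the least length of a non-constant geodesic arc between the centres. We write $\Sigma^\omega$ for a properly decorated surface. Ordinary Delaunay triangulations of points on a closed surface are the case $\omega\equiv1$.

All geodesic triangulations with vertex set $V$ have the same number $N\geq3$ of edges, and $2N/3$ triangles. An \emph{edge} is an edge of any of them. Its length $|e|$ is measured between the centres.

Let $\HH\subset\R^{2,1}$ be the hyperboloid model. A lift of a triangle is the intersection of $\HH$ with the positive cone of three \emph{vertex vectors} $C_v$. On it
\[
   -\ip{C_v}{x}=\tau_v(\dist(x,v))/\omega_v
\]
is the \emph{modified tangent distance} from $x$ to the vertex $v$.

Consider an edge $e$ from $v$ to $w$, cut off at the closed geodesics of flares. Along it the tangent distance to $v$ increases and that to $w$ decreases. Near the end at $v$ the former is the smaller one. For a cone-point this is properness, and otherwise the tangent distance to $v$ tends to $0$. The same holds at $w$.

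\begin{definition}[midpoint and height]
The \emph{midpoint} $m_e$ is the unique point of $e$ at which the two tangent distances agree. The logarithm of their common value is the \emph{height} $h(e)$. For a triangulation $T$ we write $h(T)$ for the greatest height of its edges.
\end{definition}

For $\omega\equiv1$ on a closed surface, $m_e$ is the usual midpoint and $h(e)=\log\cosh(|e|/2)$. In general $\ee^{2h(e)}\leq \ee^{|e|}/(\omega_v\omega_w)$, so
\begin{equation}\label{eq:height}
   h(e)\leq |e|/2-\log\min_{v\in V}\omega_v .
\end{equation}
For given end vertices, $h(e)$ and the distances from $m_e$ to the two centres increase with $|e|$. Hence the infimum $h_{\min}$ of the heights of all edges is finite, and midpoints stay a definite distance away from the cone-points at the ends of their edges.

\begin{definition}[thickness]\label{def:thick}
Let $0<\sigma\leq1$. The surface $\Sigma^\omega$ is \emph{$\sigma$-thick} if
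\begin{enumerate}[label=(\alph*)]
\item every closed curve in $\Sigma\setminus V$ of length less than $\sigma$ is homotopic in $\Sigma\setminus V$ into a small neighbourhood of a vertex,
\item along every edge the midpoint has distance at least $\sigma$ from each end which is a cone-point,
\item the closed geodesics of the flares have length at most $1/\sigma$.
\end{enumerate}
\end{definition}

Every properly decorated surface is $\sigma$-thick for some $\sigma$.

\subsection{Delaunay flips}
On a lifted triangle let $u$ be the linear form which is $1$ on the three vertex vectors. These forms define a positive function $u_T$ on $\Sigma$, and $u_T^{-2}$ is the support function of \cite[\S3.3]{Lutz}. If $e$ is a side, the form $x\mapsto-\ee^{-h(e)}\ip{m_e}{x}$ is $1$ on both vertex vectors of $e$. So there is a number $t$ such that
\begin{equation}\label{eq:tilt}
   u(x)=\ee^{-h(e)}\cosh\dist(m_e,x)+t\sinh\dist(x,\bar e)
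\end{equation}
on the triangle, where $\bar e$ is the line through $e$. This number is the \emph{tilt} of the triangle along $e$. Note that the restriction of $u_T$ to $e$ depends only on $e$.

An edge violates the local Delaunay condition if its two tilts satisfy $t+t'>0$. It is then a diagonal of a strictly convex quadrilateral formed by two distinct triangles. Replacing it by the other diagonal is a \emph{Delaunay flip}. A triangulation which admits no Delaunay flip is a weighted Delaunay triangulation. For these facts see \cite[\S\S2.3, 3.3]{Lutz}. We call a finite sequence of consecutive Delaunay flips a \emph{run}. The next lemma is the usual lifting argument.

\begin{lemma}\label{lem:flip}
Let $C_1,\dots,C_4$ be the vertex vectors of a strictly convex quadrilateral in cyclic order, and write $c_1C_1+c_3C_3=c_2C_2+c_4C_4$ with $c_i>0$. The diagonal $13$ violates the local Delaunay condition iff $c_2+c_4>c_1+c_3$. An edge which is removed during a run never returns.
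\end{lemma}
\begin{proof}
Let $u$ and $u'$ be the forms of the triangles $123$ and $134$. By \eqref{eq:tilt}, each of the inequalities $u(C_4)<1$ and $u'(C_2)<1$ is equivalent to $t+t'>0$. Applying $u$ to the linear relation gives the criterion.

If it holds, then $u$ and $u'$ are at most $1$ on all four vectors. So the flip does not decrease $u_T$ anywhere. The increase is strict at the intersection of the diagonals, which is a positive combination of $C_2$ and $C_4$. This point lies on the removed edge, so that edge cannot occur again.
\end{proof}

\begin{lemma}\label{lem:triangle}
An edge $e$ which violates the local Delaunay condition is a side of a triangle whose other sides $a$ and $b$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item Within the triangle, $\cosh\dist(m_e,m_a)\leq\ee^{h(e)-h(a)}$, and likewise for $b$. In particular $h(a),h(b)\leq h(e)$.
\item Suppose the three sides satisfy condition \textup{(b)} of Definition \ref{def:thick}. If $0<\eta\leq\sigma/10$ and $\eps=\log\cosh\eta$, then $\min\{h(a),h(b)\}\leq h(e)-\eps$.
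\end{enumerate}
\end{lemma}
\begin{proof}
Take an adjacent triangle with positive tilt along $e$. Evaluating \eqref{eq:tilt} at $m_a$, where $u=\ee^{-h(a)}$, gives (i).

If (ii) fails, then by (i) all three midpoints lie within $\eta$ of $m_e$. The open disc in $\HH$ of radius $\sigma-\eta$ about $m_e$ contains no vertex of the triangle. So each side crosses it in a full chord, and the caps cut off by these chords outside the triangle are pairwise disjoint. But each cap subtends an angle of at least $2\arccos(\tanh\eta/\tanh(\sigma-\eta))>2\pi/3$ at the centre. This is impossible.
\end{proof}

\section{Upper bounds for the number of flips}\label{sec:upper}

\subsection{PL-surfaces}
On a PL-surface a Delaunay flip removes an edge whose two opposite angles sum to more than $\pi$ \cite{BS}. Again a removed edge never returns. To see this, consider the function which equals $R^2-|x-o|^2$ on a triangle with circumcentre $o$ and circumradius $R$. Its restriction to an edge depends only on that edge. By the planar lifting argument \cite{Edelsbrunner}, a Delaunay flip does not increase it, and decreases it in the interior of the removed edge.

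\begin{theorem}[flips on PL-surfaces]\label{thm:flat}
Consider a closed PL-surface of area $A$, triangulated by $N$ edges of length at most $L$. Let $\sigma$ be the least length of a non-constant geodesic arc between vertices. Then every run has at most
\[
   \frac{N^3}{4}\,\min\Big\{\frac{L^2}{\sigma^2},\ \frac{2L}{\sigma}+\frac{25A^2}{\sigma^4}\Big\}
\]
flips.
\end{theorem}
\begin{proof}
Choose a spanning tree of the dual graph and put a \emph{token} on each of the $N/3+1$ edges not dual to it. Cutting along these edges gives a polygon with $2N/3+2$ corners. It has at most $N^2/4$ diagonals.

Suppose an edge $f$ with a token is about to be flipped. It lies opposite an obtuse angle in one of its triangles. The cycle which $f$ closes in the tree passes through this triangle, and so crosses a second side $a$. Move the token to $a$ and then perform the flip. The edges without tokens are again dual to a spanning tree. In this way every flip removes a diagonal of the current polygon. Hence there are at most $N^2/4$ flips between two moves.

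Let $b$ be the third side of the triangle and $\varphi<\pi/2$ the exterior angle between $a$ and $b$. Then $|f|^2>|a|^2+\sigma^2$, so a token moves at most $L^2/\sigma^2$ times. Moreover, $|f|\geq|a|+|b|\cos\varphi$. If $|f|-|a|<\sigma/2$, it follows that $\sin\varphi>\sqrt3/2$. Then $|a||b|<4A/\sqrt3$, and $|f|\leq2|a||b|/\sigma<5A/\sigma$. So a token makes at most $2L/\sigma$ moves whilst its edge has length at least $5A/\sigma$, and at most $25A^2/\sigma^4$ afterwards.

Let $m\geq1$ be the minimum in the statement. At most $(N/3+1)m+1\leq Nm$ polygons occur, which proves the claim.
\end{proof}

\begin{remark}
The \emph{aspect ratio} $r$ of \cite{Dubois2} is the greatest edge-length divided by the smallest altitude of an initial triangle. A geodesic leaving a vertex has to reach the opposite side of a triangle before it can meet another vertex. So $\sigma$ is at least this altitude, and there are at most $N^3r^2/4$ flips.
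\end{remark}

\subsection{Decorated hyperbolic surfaces of finite type}
In a hyperbolic triangle with a long base the two legs can have almost the same height. Therefore the tokens have to be placed with more care. Throughout, we put
\begin{equation}\label{eq:constants}
   P=\big\lceil (C_1N/\sigma^2)^2\big\rceil,\qquad \eta=1/P,\qquad \eps=\log\cosh\eta\geq\eta^2/4,
\end{equation}
where $C_1\geq10$ is an absolute constant which is fixed in Lemma \ref{lem:moves}.

\begin{theorem}[linear bound for the flip algorithm]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Sigma^\omega$ be a $\sigma$-thick properly decorated hyperbolic surface and $T$ a geodesic triangulation with $N$ edges. Then every run starting at $T$ has at most
\[
   (N/\sigma)^{CN}\,\big(h(T)-h_{\min}+1\big)
\]
flips. In particular, if the edges of $T$ have length at most $L\geq0$, there are $O(L+1)$ flips, with a constant depending only on $\Sigma^\omega$.
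\end{theorem}
\begin{proof}
Lemma \ref{lem:breaks} singles out at most $N((h(T)-h_{\min})/\eps+1)$ flips, which divide the run into \emph{epochs}. In each epoch Lemma \ref{lem:tokens} provides at most $N$ tokens, of orders $1,\dots,r$ with $r\leq N$. Their edges cut the surface into polygons, and every flip removes a diagonal of one of these. So there are at most $N^2$ flips between two moves of tokens.

Let $M_i$ count the moves of tokens of order at most $i$ in the epoch, with $M_0=0$. Lemma \ref{lem:moves} gives
\[
   M_i+1\leq(M_{i-1}+1)(1+NP).
\]
Thus an epoch has at most $N^2(1+NP)^N$ flips. The first claim now follows from \eqref{eq:constants}, and the second from \eqref{eq:height}.
\end{proof}

It remains to prove the lemmas. By a \emph{class} we mean a non-trivial free homotopy class of closed curves in $\Sigma\setminus V$. A class \emph{crosses} an edge if all its representatives meet the edge. For a set $E$ of edges of a triangulation, let $\cC(E)$ be the set of classes which cross no edge of $E$.

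The surface $\Sigma\setminus V$ deformation retracts to the dual graph. There each class is represented by a unique cyclically reduced closed walk, and it crosses exactly the edges dual to this walk. Let $T^*_E$ be the dual graph with the edges dual to $E$ deleted. Its \emph{core} is the union of its cyclically reduced closed walks. So an edge is dual to an edge of this core iff some class in $\cC(E)$ crosses it.

For $s\in\R$ let $E_s$ be the set of edges of height at most $s$ in the current triangulation. Call a flip a \emph{break} if it changes $\cC(E_s)$ for some $s\in\eps\Z$. An \emph{epoch} is a maximal part of the run without breaks.

\begin{lemma}\label{lem:breaks}
For each $s$ the set $\cC(E_s)$ decreases during a run and changes at most $N$ times. For a fixed triangulation it changes at most $N$ times as $s$ increases. A run starting at $T$ has at most $N((h(T)-h_{\min})/\eps+1)$ breaks.
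\end{lemma}
\begin{proof}
Let $\mu(E)=\sum(2\rho-1)$, summed over the components of $\Sigma\setminus(V\cup E)$ whose fundamental group has rank $\rho\geq1$. This is a standard complexity for systems of free factors. It can be read off from $T^*_E$, and $\mu(\emptyset)=2N/3+1\leq N$.

Add an edge to $E$. If it is not dual to an edge of the core, neither $\cC$ nor $\mu$ changes. Otherwise either one rank drops by $1$, or a component splits into two components of positive rank. In both cases $\mu$ decreases. This proves the second claim.

Now flip an edge $e$. If $h(e)\leq s$, the sides $a$ and $b$ of Lemma \ref{lem:triangle} belong to $E_s\setminus\{e\}$. A reduced walk which crosses $e$ must cross $a$ or $b$. So deleting $e$ from $E_s$ changes neither $\cC$ nor $\mu$. Apart from this, the flip can only add the new edge to $E_s$. This proves the first claim.

Finally, $E_s$ is always empty for $s<h_{\min}$, and $\cC(E_s)$ is empty from the start for $s\geq h(T)$.
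\end{proof}

\begin{lemma}\label{lem:tokens}
During an epoch one can keep at most $N$ tokens on the edges of the current triangulation, each with a fixed order in $\{1,\dots,r\}$, where $r\leq N$. A token moves exactly when its edge is about to be flipped. If $G_i$ denotes the set of edges with a token of order at most $i$, the following holds.
\begin{enumerate}[label=(\roman*)]
\item The edges of $G_r$ cut $\Sigma\setminus V$ into discs.
\item The edge of a token of order $i$ is crossed by a class in $\cC(G_{i-1})$. Its height stays in a fixed interval of length $\eps$.
\item A token of order $i$ moves from a side $f$ of a triangle to another side $a$, and $\dist(m_f,m_a)\leq\eta$ within this triangle. The third side $b$ either belongs to $G_{i-1}$, or cuts off a polygon whose other sides belong to $G_{i-1}$. This polygon lies beyond $b$ and has no vertex or token in its interior.
\end{enumerate}
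\end{lemma}
\begin{proof}
For $s\in\eps\Z$ the set $\cC(E_s)$ is constant during the epoch. Let $s_1<\dots<s_r$ be the elements of $\eps\Z$ with $\cC(E_{s_i})\neq\cC(E_{s_i+\eps})$. Lemma \ref{lem:breaks} gives $r\leq N$. Put $\cC^0=\cC(\emptyset)$ and $\cC^i=\cC(E_{s_i+\eps})$. Then $\cC^{i-1}=\cC(E_{s_i})$ and $\cC^r=\emptyset$.

Call an edge \emph{essential of order $i$} if its height lies in $(s_i,s_i+\eps]$ and some class in $\cC^{i-1}$ crosses it. At the start of the epoch we put a token of order $i$ on each such edge of the triangulation. By induction on $i$ we have $\cC(G_i)=\cC^i$. We will maintain these equalities and keep every token on an essential edge of its order. This gives (i) and (ii).

Suppose the edge $f$ of a token of order $i$ is about to be flipped. Take the triangle of Lemma \ref{lem:triangle} and name its other sides so that $h(b)\leq h(f)-\eps\leq s_i$. No class in $\cC^{i-1}$ crosses $b$. Hence a class in $\cC^{i-1}$ crosses $a$ iff it crosses $f$. In particular some such class crosses $a$, which forces $h(a)>s_i$. As $h(a)\leq h(f)$, the edge $a$ is essential of order $i$. We move all tokens from $f$ to $a$. This changes none of the sets $\cC(G_j)$. Since $h(f)-h(a)<\eps$, Lemma \ref{lem:triangle} (i) bounds the distance of the midpoints by $\eta$.

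If $b\notin G_{i-1}$, its dual edge lies in $T^*_{G_{i-1}}$ but not in the core. So it is a bridge with a tree on one side. Our triangle lies in the core, and hence on the other side. The tree is dual to the required polygon. It carries no tokens, because those of order at least $i$ lie on the core.
\end{proof}

So in each move one end of the token's edge slides along the edges of lower order. Its height and its midpoint hardly change. The next lemma limits how far the end can get.

\begin{lemma}\label{lem:axis}
Let $\gamma$ be an isometry of a $\mathrm{CAT}(-1)$ space which translates a geodesic line by $\lambda\geq\sigma$, where $\sigma\leq1$. Let $m$ and $z$ be points and $I$ an interval of length $D\geq1$. Then there are $O(D/\sigma)$ integers $n$ with $\dist(m,\gamma^nz)\in I$, with an absolute constant.
\end{lemma}
\begin{proof}
Write $x'$ for the nearest point to $x$ on the line. There is an absolute constant $C_0$ such that $\dist(m',x')\geq C_0$ implies
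\[
   0\leq\dist(m,m')+\dist(m',x')+\dist(x',x)-\dist(m,x)\leq C_0,
\]
see \cite[Chapter 10]{CDP}. For $x=\gamma^nz$ the first and third terms do not depend on $n$, and the second is $|n\lambda-\lambda_0|$ for some $\lambda_0$. So $|n\lambda-\lambda_0|$ is less than $C_0$ or lies in a fixed interval of length $D+C_0$.
\end{proof}

\begin{lemma}\label{lem:moves}
If $C_1$ is large enough, the following holds in every epoch. As long as no token of order less than $i$ moves, a token of order $i$ makes fewer than $P$ moves.
\end{lemma}
\begin{proof}
Suppose it makes $P$ moves, visiting the edges $f_0,\dots,f_P$. They are distinct by Lemma \ref{lem:flip}. Cut $\Sigma$ along $G_{i-1}$ and let $Y$ be the component which contains them. It has at most $2N$ boundary corners, and by Lemma \ref{lem:tokens} (ii) the group $\pi_1(Y\setminus V)$ is non-trivial.

Suppose first that $Y$ is a polygon with one interior vertex. By the same item every $f_j$ joins this vertex to a corner. There are at most $2N\leq P$ such edges, a contradiction.

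In all other cases no boundary curve of $Y$ is homotopic into a neighbourhood of a vertex. Indeed, such a curve would bound a disc with one vertex. This disc contains no edge, so it would lie on the side of $Y$, and we would be in the first case.

Lift the triangles of $Y$ to the universal cover of $Y\setminus V$ and put back their finite vertices. The resulting space $X$ consists of convex subsets of $\HH$ glued along sides in the pattern of a tree. So it is $\mathrm{CAT}(-1)$ \cite[II.11]{BH}. Lifts of edges are geodesics of $X$ and are determined by their two ends. Lift $f_0,\dots,f_P$ successively along the triangles of the moves, and let $m$ be the midpoint of the first lift. By Lemma \ref{lem:tokens} (iii), all lifted midpoints lie within $P\eta=1$ of $m$.

We follow one end of the lifted edge. If it lies at an interior vertex of $Y$, it never moves. Otherwise Lemma \ref{lem:tokens} (iii) keeps it on one lift of a boundary component of $Y$. The corners of this lift form at most $2N$ orbits under the deck transformation $\gamma$ of that component.

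The class of $\gamma$ has a shortest representative among the curves following its reduced walk, because curves of bounded length in this class cannot go far into a cusp or flare. This representative may pass through cone-points, but it is a limit of curves which avoid them. It lifts to an axis of $\gamma$ \cite[II.6.8]{BH}, and its length is at least $\sigma$ by Definition \ref{def:thick} (a).

Choose a reference point $z$ in each corner of $Y$. At a cone-point take the vertex itself. At a flare take a point of its closed geodesic. At a cusp take a point of a horocycle of length at most $1$ which separates the cusp from the midpoints of all edges of the run. An edge $f_j$ ending in the corner has a \emph{foot} on this point, geodesic or horocycle, and the foot lies within $1/\sigma$ of $z$.

Up to an additive constant at cusps, the distance from $m_{f_j}$ to the foot is $\tau_v^{-1}(\omega_v\ee^{h(f_j)})$, where $v$ is the vertex of the corner. When the height varies by at most $\eps$, this number varies by at most $\eta\leq1$. Hence, whenever the end lies in a lift of the corner, the distance from $m$ to the corresponding lift of $z$ lies in a fixed interval of length $5/\sigma$.

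By Lemma \ref{lem:axis} the end visits $O(\sigma^{-2})$ corners of each orbit, and so $O(N/\sigma^2)$ corners in all. We choose $C_1$ so that this number is at most $C_1N/\sigma^2$. Then the two ends allow at most $P$ different edges, a contradiction.
\end{proof}

\begin{example}\label{ex:twist}
Linear growth is attained. Let $\Sigma$ have no cone-points and not be a sphere with three vertices. Then every topological triangulation can be straightened. Apply the $k$-th power of a non-trivial Dehn twist to a fixed triangulation. The edges of the result have length $O(k)$. The flip graph is quasi-isometric to the mapping class group, and Dehn twists are undistorted \cite{FLM}. So $\Omega(k)$ flips are needed to reach one of the finitely many weighted Delaunay triangulations.
\end{example}

\subsection{Closed hyperbolic surfaces}
If the vertices are ordinary points of the surface, only the genus enters the exponent.

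\begin{theorem}[flips on closed surfaces]\label{thm:closed}
There is an absolute constant $C$ with the following property. Let $\Sigma$ be a closed hyperbolic surface of genus $g$ without singular points, and put $\sigma=\min\{1,\sys(\Sigma)/8\}$. Consider a geodesic triangulation with $N$ edges of length at most $L$, on an arbitrary vertex set with $\omega\equiv1$. Then every run has at most $(N/\sigma)^{Cg}(L+1)$ flips.
\end{theorem}
\begin{proof}
We use the constants \eqref{eq:constants} and make two changes to the proof of Theorem \ref{thm:main}.

The first deals with vertices which are close together. Call an edge \emph{short} if its length is less than $4\sigma$. Two vertices are joined by at most one short edge. So at most $N^2$ flips remove a short edge, and we count these as breaks too. If $e$ is not short and $h(a)>h(e)-\eps$, then $|a|/2>|e|/2-\eta\geq\sigma$. Hence a failure of the conclusion of Lemma \ref{lem:triangle} (ii) would imply its hypothesis. The conclusion therefore holds for every flip in an epoch, and Lemma \ref{lem:tokens} remains valid.

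The second change groups the orders into few blocks. Take a regular neighbourhood of $G_i$ in $\Sigma$, add all discs bounded by its boundary curves, and discard the components which are discs. This gives nested subsurfaces $F_i$ with non-contractible boundary curves. A move exchanges two edges which, together with other token edges, bound a disc without tokens. So it preserves the isotopy class of each $F_i$. Thus the numbers $\chi_i=-\chi(F_i)$ are constant during the epoch, and $0=\chi_0\leq\dots\leq\chi_r\leq2g-2$. Group the orders $i$ according to the value of $\chi_{i-1}$. This yields at most $2g-1$ blocks of consecutive orders.

Let $i$ be an order and $j+1$ the least order of its block, so that $\chi_j=\chi_{i-1}$. We claim that a token of order $i$ makes fewer than $P$ moves as long as no token of order at most $j$ moves.

Cut $\Sigma$ along $G_j$ to obtain $Y$. Let $B\subset Y$ be the graph consisting of $\partial Y$, all vertices and the edges of $G_{i-1}\setminus G_j$. It has at most $2N$ vertices. Since $\chi_j=\chi_{i-1}$, the closure of $F_{i-1}\setminus F_j$ consists of annuli. A component of $B$, pushed off $G_j$, lies in one of these annuli or in a disc. So its fundamental group has trivial or cyclic image in $\pi_1(\Sigma)$.

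The graph $B$ changes when a token of order strictly between $j$ and $i$ moves. But by Lemma \ref{lem:tokens} (iii) each new edge is homotopic in $Y$, relative to its ends, to a path in the previous graph. The ends of our token slide along paths in the current graph. By induction, the path travelled by an end is homotopic to a path in the initial graph $B$. After lifting to $\HH$, each end therefore stays in at most $2N$ orbits of a trivial or cyclic subgroup of $\pi_1(\Sigma)$.

During the first $P$ moves the midpoint stays within distance $1$ of its initial position $m$, and the half-length of the edge varies by at most $\eta$. By Lemma \ref{lem:axis} each end takes $O(N/\sigma)$ positions. For large $C_1$ this leaves at most $P$ edges, and the claim follows.

Using blocks instead of orders in the recursion, we find that an epoch has at most $N^2(1+NP)^{2g-1}$ flips. There are at most $N(L/(2\eps)+1)+N^2$ breaks, since $h_{\min}\geq0$ and $h(T)\leq L/2$. This proves the theorem.
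\end{proof}

\section{Exponentially long runs}\label{sec:lower}

Long runs are easy to obtain by twisting about a very short geodesic. The examples of this section have no short geodesics.

\begin{theorem}[exponential lower bound]\label{thm:lower}
There is a constant $c>0$ such that for every $k\geq1$ there are a closed hyperbolic surface without singular points and a geodesic triangulation $T$ of it with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The systole and the distances between distinct vertices are at least $c$.
\item The triangulation has $O(k^3)$ edges, each of length $O(k^3)$.
\item For $\omega\equiv1$ there is a run of at least $2^k$ flips starting at $T$.
\end{enumerate}
\end{theorem}

We first construct the run for ideal vertices, invariantly under a group generated by half-turns. Afterwards we make the vertices finite and close up the surface.

\subsection{A group of half-turns}
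We work in the upper half-plane. A \emph{decorated point} is a point $y\in\R$ with a horocycle of Euclidean diameter $D_y$. A hyperbolic motion $\gamma$ acts by $D_{\gamma y}=\gamma'(y)D_y$. In a suitable basis of $\R^{2,1}$ the point $p+\mathrm{i}q$ is $q^{-1}(p^2+q^2,p,1)$, and a decorated point has the vertex vector $C_y=D_y^{-1}(y^2,y,1)$. Third divided differences annihilate quadratic polynomials. So for four decorated points the coefficients in Lemma \ref{lem:flip} are
\begin{equation}\label{eq:coefficients}
   c_y=D_y\Big/\prod_{z\neq y}|y-z|,
\end{equation}
where $z$ runs through the other three points.

Let $Q=Q_04^k$, where $Q_0$ is a large absolute integer. Put $s_j=Q^j$ and $\delta_j=4^{-j}$. For $1\leq j\leq k$ consider the half-turns
\[
   \kappa_j(z)=\frac{s_j}{2}-\frac{(1-\delta_j)s_j^2}{4z-2s_j},\qquad \iota_j(z)=-\kappa_j(-z).
\]
If $|y|\leq2s_{j-1}$, then
\begin{equation}\label{eq:estimates}
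   \kappa_j(y)=s_j\big(1-\delta_j/2+O(1/Q)\big),\qquad
   -\tfrac32\delta_j\leq\log\kappa_j'(y)\leq-\tfrac12\delta_j .
\end{equation}
The mirror images of these estimates hold for $\iota_j$.

The map $\kappa_j$ exchanges the two sides of the geodesic from $s_j/4$ to $(3/2-\delta_j)s_j$. The half-planes below these geodesics and their mirror images have mutual distances at least some absolute $c_0>0$. By Poincar\'e's theorem the group $\Gamma$ generated by the half-turns is discrete, it is their free product, and the complement $\Omega$ of the half-planes is a fundamental domain. The subgroup $\Gamma^+$ of words of even length is torsion-free. A segment from a point to its image under a non-trivial element of $\Gamma^+$ crosses a whole translate of $\Omega$. So non-contractible loops in $\Sigma_0=\HH/\Gamma^+$ have length at least $c_0$.

We use four decorated \emph{base points}: $v=0$, $b_k=s_{k+1}/2$ and $a_k=-b_k$ with diameter $1$, and $v'=-1$ with diameter $2$. They lie in the interior of the ideal boundary of $\Omega$, so they have trivial stabilisers and distinct orbits. Define $b_{j-1}=\kappa_jb_j$ and $a_{j-1}=\iota_ja_j=-b_{j-1}$. By downward induction these points have diameter at most $1$, and
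\begin{equation}\label{eq:positions}
   b_{j-1}=s_j\big(1/2+O(1/Q)\big).
\end{equation}
For a decorated point $y$ and $0\leq j\leq k$, let $\cR_j(y)$ be the list of triangles
\[
   (a_k,y,b_k)\qquad\text{and}\qquad (a_i,\iota_iy,y),\ (y,\kappa_iy,b_i)\quad\text{for } j<i\leq k .
\]

\begin{lemma}\label{lem:initial}
The triangles of $\cR_0(v)$ and $(a_0,v',v)$ lie in distinct $\Gamma$-orbits. These orbits triangulate a convex subset of $\HH$.
\end{lemma}
\begin{proof}
Put $\gamma_k=\mathrm{id}$ and $\gamma_{j-1}=\gamma_j\iota_j$, and write $\iota_0v$ for $v'$. To the side $a_kv$ of $(a_k,v,b_k)$ attach the chain of triangles $\gamma_j(a_j,\iota_jv,v)$, $j=k,\dots,0$. Consecutive members share the side $\gamma_j(a_j,\iota_jv)=\gamma_{j-1}(a_{j-1},v)$. They lie on opposite sides of it, since $\iota_jv<a_{j-1}<\iota_{j-1}v<v$. To the side $vb_k$ attach the mirror image of this chain without its last member.

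The result is an ideal polygon. For $j\geq1$ its side $\gamma_j(\iota_jv,v)$ is reversed by the half-turn $\gamma_j\iota_j\gamma_j^{-1}$. These half-turns and their mirror images generate $\Gamma$. So the translates of the polygon are glued along complete geodesics in the pattern of a tree. They have disjoint interiors and a convex union.
\end{proof}

\subsection{Sweeps}
Call a pair $(x,x')$ of distinct decorated points \emph{improving of order $j$} if $|x|,|x'|\leq2s_j$ and
\[
   \exp\Big(-\tfrac32\sum_{i=1}^j\delta_i\Big)\leq D_x,\qquad D_{x'}\leq2,\qquad \log(D_{x'}/D_x)\geq\delta_j/2 .
\]
Both diameters then lie in $[1/2,2]$. The pair $(v,v')$ is improving of order $0$.

An \emph{invariant flip} is the simultaneous flip of a $\Gamma$-orbit of edges. Triangles have trivial stabilisers, because all torsion in $\Gamma$ has order two. So an invariant flip is possible if the two adjacent triangles lie in distinct orbits, or are exchanged by a half-turn which reverses the edge. On $\Sigma_0$ it amounts to two flips in quadrilaterals with disjoint interiors, or to one flip.

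\begin{lemma}[sweep]\label{lem:sweep}
Let $(x,x')$ be improving of order $j$, with $x'<x$. Suppose a $\Gamma$-invariant triangulation contains the triangles of $\cR_j(x)$ and $(a_j,x',x)$, in distinct orbits. Then there is a sequence of at least $2^{k-j}$ invariant Delaunay flips which replaces these orbits by those of $\cR_j(x')$ and $(x',x,b_j)$, again distinct, and changes nothing else. If $x'>x$, the same holds with $(x,x',b_j)$ at the start and $(a_j,x,x')$ at the end.
\end{lemma}
\begin{proof}
The two cases are mirror images, so we assume $x'<x$. We use downward induction on the order. For order $k$ we flip $xa_k$ to $x'b_k$.

Now let the order be $j-1$, and drop the index $j$ from $\iota_j,\kappa_j,a_j,b_j$. The given triangles are those of $\cR_j(x)$ and
\[
   M=(\iota a,x',x),\qquad A=(a,\iota x,x),\qquad B=(x,\kappa x,b).
\]
By \eqref{eq:estimates} and $\delta_{j-1}/2-3\delta_j/2=\delta_j/2$, both $(x,\iota x')$ and $(\iota x',x')$ are improving of order $j$. We perform their sweeps and six further flips, as listed below. Each of these flips removes the side $xw$ of $M$, where $w$ is its third vertex. It inserts $x'w'$, where $w'$ is the opposite vertex of the neighbouring triangle. Afterwards $M$ denotes the triangle with vertices $x,x',w'$.
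\[
\begin{array}{c|cc|c|l}
\text{step}&w&w'&\text{neighbour}&\text{other triangles afterwards}\\ \hline
1&\iota a&\iota x&\iota A&A=(a,\iota x',x)\\
2&\iota x&\iota x'&\iota M&\\
\text{sweep of }(x,\iota x')&&&&A=(\iota x',x,b),\ \ \cR_j(\iota x')\\
3&\iota x'&b&A&A=(\iota x',x',b)\\
4&b&\kappa x&B&B=(x',\kappa x,b)\\
\text{sweep of }(\iota x',x')&&&&A=(a,\iota x',x'),\ \ \cR_j(x')\\
5&\kappa x&\kappa x'&\kappa M&\\
6&\kappa x'&\kappa b&\kappa B&B=(x',\kappa x',b)
\end{array}
\]
In both sweeps $A$ plays the role of the additional triangle. The listed triangles stay in distinct orbits. At the end we have $\cR_{j-1}(x')$ and $M=(x',x,b_{j-1})$, after at least $2\cdot2^{k-j}$ flips.

It remains to check that $c_{x'}+c_{w'}>c_x+c_w$ in each step. By \eqref{eq:estimates} and \eqref{eq:positions}, the points $w$ and $w'$ have distance at least $s_j/4$ from $x$ and $x'$, whilst $|x-x'|\leq4s_j/Q$. So \eqref{eq:coefficients} gives
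\[
   c_{x'}/c_x\geq1+\delta_{j-1}/2-O(1/Q).
\]
In steps 2 and 5 the decorated quadrilateral is invariant under a half-turn. Hence $c_w=c_x$ and $c_{w'}=c_{x'}$, and the inequality follows. In the other steps we also have $|w-w'|\geq s_j/4$ and $D_w\leq2$. Thus
\[
   \frac{c_w}{c_x}=\frac{D_w}{D_x}\,\frac{|x-x'|\,|x-w'|}{|w-x'|\,|w-w'|}
   \leq8|x-x'|\Big(\frac1{|w-w'|}+\frac1{|w-x'|}\Big)=O(1/Q).
\]
Since $1/Q=\delta_k/Q_0$, the inequality holds for large $Q_0$. The same computation, with $j=k+1$, covers the single flip of order $k$.
\end{proof}

Applied to $(v,v')$ and the triangulation of Lemma \ref{lem:initial}, this gives at least $2^k$ invariant Delaunay flips.

\subsection{Closing up the surface}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Finite vertices.} Replace each base point $y$ by $y+\mathrm{i}\theta D_y$, with $\theta>0$ small, and extend this equivariantly. After multiplication by the common factor $\theta$, which does not affect Lemma \ref{lem:flip}, the vertex vector of this unweighted point is $C_y+\theta^2D_y(1,0,0)$.

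We wish to preserve the convexity of the flipped quadrilaterals and the strict inequalities of Lemma \ref{lem:flip}. We also wish to preserve the orientation of each triple formed by a vertex and two of its neighbours in the initial triangulation. All of these are signs of determinants of size at most four. Up to the action of $\Gamma$, the points involved are images of base points under words of length $O(k)$. The generators have rational coefficients with $O(k^2)$ bits. So the determinants are polynomials in $\theta^2$ of bounded degree with non-zero constant term, whose coefficients are rational with $O(k^3)$ bits. Hence some $\theta=2^{-O(k^3)}$ preserves all signs.

All edges then have length $O(k^3)$. We may also assume that the new base points have distance at least $1$ from each other and from $\partial\Omega$. So any two vertices have distance at least $1$.

The preserved orientations show that the total angle of the initial triangles at each vertex is less than $\pi$. These triangles therefore form a complete, simply connected hyperbolic surface with locally convex boundary, which embeds in $\HH$ as a convex set $\tilde K$. The quotient $K=\tilde K/\Gamma^+$ is a compact convex subsurface of $\Sigma_0$. It has $O(k)$ triangles, eight corners and perimeter $O(k^3)$. It carries a run of at least $2^k$ Delaunay flips.

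\emph{A right-angled neighbourhood.} We now use a reflection construction in the spirit of \textsc{P.~Scott} \cite{Scott}. Let $R$ be a large absolute constant. The curves at distance $R$ from $K$ have total length $O(k^3)$, and each has length at least $c_0\cosh R$. Divide them into arcs with lengths between $3$ and $4$, and draw the tangent geodesics at the division points.

Consider first the model in which the curve is the horocycle at Euclidean height $1$. There the tangents are unit semicircles with centres between $3$ and $4$ apart. Consecutive ones are ultraparallel. Together with their common perpendiculars they form a convex right-angled polygonal line, which is a graph over the horocycle within distance $0.6$ of it. Its side-lengths lie in a fixed compact subset of $(0,\infty)$, and non-adjacent sides are a definite distance apart.

On a ball of fixed radius at distance $R$ from $\tilde K$, the function $\dist(\cdot,\tilde K)$ is $C^1$-close to a Busemann function, uniformly as $R\to\infty$. So the model picture persists for large $R$. We obtain a compact convex right-angled subsurface $Z\subset\Sigma_0$ with $O(k^3)$ sides, whose boundary has distance between $R-1$ and $R+1$ from $K$.

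Double $Z$ along its tangent sides, and double the result along its boundary. This gives a closed hyperbolic surface $\Sigma$, without singular points, made of four copies of $Z$. Its area, and hence its genus, is $O(k^3)$. A ball of some small absolute radius about a point of $Z$ embeds in $\Sigma_0$ and meets at most two sides, which are then adjacent. So the systole of $\Sigma$ is bounded below. We take the corners of all copies of $K$ and $Z$ as vertices. This gives (i).

\emph{The triangulation.} The components of $Z\setminus K$ are annuli. Cut each of them along a shortest arc from the corners of one boundary to the corners of the other. This leaves a polygon of perimeter $O(k^3)$. Triangulate it by diagonals, which are no longer than its perimeter. Together with the initial triangulation of $K$ this triangulates $Z$, and by reflection $\Sigma$. Euler's formula gives (ii), and the run in one copy of $K$ gives (iii).
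\end{proof}

\end{document}
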